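\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Pinning of the Lieb--Liniger gas by an arbitrarily weak lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
We prove that one-dimensional bosons with a strong but finite contact repulsion form a Mott insulator in a commensurate cosine lattice of any nonzero depth. The required repulsion does not depend on the depth. The proof combines a finite-size criterion for the Mott gap with a quantitative form of bosonization.}

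\vspace{1mm}
\noindent
{\footnotesize\it 2020 Math.\ Subj.\ Class.: 82B10, 82B23, 82B26}
\end{quote}

\section{Introduction}

Bosons are usually made insulating by a deep lattice, which suppresses tunneling. One dimension is believed to be an exception. Building on Haldane's harmonic fluid theory \cite{Hal}, B\"uchler, Blatter and Zwerger predicted that a sufficiently repulsive Bose gas is pinned by a commensurate lattice, however weak the lattice is \cite{BBZ}. The pinning transition has since been observed with cold atoms \cite{Haller} and located by Monte Carlo simulations \cite{Boe}. In this paper we prove that pinning occurs.

Most rigorous results on Mott insulators concern lattice models. Small hopping is covered by the perturbation theory of \cite{BKU,DFF}, and a hard-core gas in a strong staggered potential is treated in \cite{ALSSY}. Closest to our problem is the renormalization group analysis of Bonetto and Mastropietro \cite{BM}, see also \cite{Mas}. It yields an anomalous gap for fermions with a small, regular pair potential in a weak periodic field. Contact repulsion between bosons is a singular perturbation of free fermions and is not covered by that work. To our knowledge, pinning of the Bose gas was known only at infinite repulsion, where the particles are free fermions \cite{Gir}.

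We consider $N$ bosons on a ring of integer length $L$, with the Hamiltonian
\begin{equation}\label{ham}
-\sum_{j=1}^N\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)+2\lambda\sum_{j=1}^N\cos(2\pi x_j),\qquad c>0,
\end{equation}
defined as a quadratic form on symmetric $H^1$ functions. For $\lambda=0$ this is the model of Lieb and Liniger \cite{LL}. A translation changes the sign of $\lambda$, so we take $\lambda\ge0$. Let $E(N,L)$ be the ground state energy, and let $e(\rho)$ be the limit of $E(N,L)/L$ as $L\to\infty$ and $N/L\to\rho$. The limit exists and is convex, by the usual bracketing argument. We set
\[
\Delta(\rho)=e'(\rho+)-e'(\rho-),\qquad \Delta=\Delta(1).
\]
The {\it Mott gap} $\Delta$ is the length of the interval of chemical potentials for which the ground state has exactly one particle per well.

Haldane's theory assigns to the homogeneous gas at density one a Luttinger parameter $K>1$, which tends to $1$ as $c\to\infty$. On the length scale $L$ the lattice should have effective strength $\lambda L^{2-K}$. One therefore expects $\Delta\sim\lambda^{1/(2-K)}$ when $K<2$, and $\Delta=0$ for small $\lambda$ when $K>2$.

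\begin{theorem}[Pinning]\label{thmpin}\hfill
\begin{itemize}
\item[(a)] There is $c_0<\infty$ such that $\Delta>0$ for all $c\ge c_0$ and all $\lambda>0$.
\item[(b)] For every $\varepsilon>0$ there are $c_\varepsilon<\infty$ and $\lambda_\varepsilon>0$ such that $\lambda^{1+\varepsilon}\le\Delta\le\lambda^{1-\varepsilon}$ for all $c\ge c_\varepsilon$ and $0<\lambda\le\lambda_\varepsilon$.
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{secBethe}--\ref{secgap}. Its starting point is that the gap can be read off from a single finite ring, at any coupling. Let
\[
D(N,L)=E(N+1,L)+E(N-1,L)-2E(N,L).
\]

\begin{theorem}[Finite-size bounds]\label{thmfs}\hfill

\noindent
Let $c>0$, $\lambda\ge0$, $N,L\ge1$, and $\rho=N/L$. Then
\begin{itemize}
\item[(a)] $0\le Le(\rho)-E(N,L)\le\dfrac{\pi^2\rho}{3L}$;
\item[(b)] $-\dfrac{2\pi^2\rho}{3L}\le D(N,L)-\Delta(\rho)\le\dfrac{2\pi^2\rho}{L}$;
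\item[(c)] $\Delta(\rho)=0$ if $\rho$ is not an integer.
\end{itemize}
\end{theorem}

We prove this in Section \ref{secdouble}. Both upper bounds are equalities for $c=\infty$, $\lambda=0$.

To apply Theorem \ref{thmfs} we need ground state energies with precision $1/L$, on rings so long that $\lambda L^{2-K}$ is large. There is an obstacle. Short-distance processes shift the energy by about $\lambda^2L$, and for $K>1$ this exceeds the effect we are after by the unbounded factor $L^{2K-2}$. We must show that the shift is the same in all states of low energy. We do so by constructing phonon operators from the Bethe ansatz (Sections \ref{secBethe} and \ref{secphon}) and by using their exact commutators with the density (Section \ref{secvertex}). Theorem \ref{thmfs} then relates different rings. This bounds the response to the lattice from above (Section \ref{secresp}) and shows that the effective strength of the lattice keeps growing with $L$ (Section \ref{secgap}).

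Our $c_0$ is very large. We do not reach the predicted threshold $K=2$, that is, $c\approx3.5$, and we do not identify the exact exponent in (b). The restriction arises because our errors gain only a small power of $L$, which has to beat $L^{2K-2}$.

\section{Doubling the ring}\label{secdouble}

We compare a ring of length $2L$ with two rings of length $L$. The lower bounds below are analogues of Csikv\'ari's inequality for matchings in 2-lifts of bipartite graphs \cite{Csi}. Changes of basis on the two sheets of a double cover were used by Vontobel \cite{Von}.

\begin{proposition}\label{propdouble}
$E(N,L)$ is convex in $N$, and
\begin{gather*}
2E(N,L)\le E(2N,2L)\le2E(N,L)+\frac{\pi^2N}{2L^2},\\
E(2N+1,2L)\ge E(N,L)+E(N+1,L).
\end{gather*}
\end{proposition}

\begin{proof}
Consider $n$ bosons on $[0,L]$ with two colors $|1\rangle,|2\rangle$. They feel the lattice, and they interact only if their colors agree. A particle that crosses the boundary has its color transformed by a unitary matrix $g$. Let $E_g$ be the ground state energy. If $g$ swaps the colors, then $E_g=E(n,2L)$.

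On the set $x_i=x_j$ the wave function $\Phi$ is symmetric in the colors of $i$ and $j$. The interaction density there is therefore $2c(|\Phi|^2-|\langle s_{ij},\Phi\rangle|^2)$, where $s=(|12\rangle+|21\rangle)/\sqrt2$. We change to the basis
\[
\mathsf e=\frac{|1\rangle+|2\rangle}{\sqrt2},\qquad \mathsf f=\frac{i|1\rangle-i|2\rangle}{\sqrt2},\qquad\text{in which}\quad s=\frac{\mathsf e\otimes\mathsf e+\mathsf f\otimes\mathsf f}{\sqrt2}.
\]
The interaction is invariant under the group $O(2)$ of real orthogonal matrices in this basis. The swap is the reflection ${\rm diag}(1,-1)$, so $E_g=E(n,2L)$ for every reflection $g$. Replacing all components of $\Phi$ by their absolute values does not increase the energy. It turns the boundary condition ${\rm diag}(1,-1)$ into the identity, and it turns the rotation $r$ by $\pi/2$ into a reflection. Hence
\[
E_{\rm id}\le E(n,2L)\le E_r.
\]
In the original basis $r={\rm diag}(i,-i)$. Put $N$ particles in each color, in the real ground state multiplied by $\exp(\pm i\pi\sum x_j/2L)$. This gives $E_r\le2E(N,L)+2N(\pi/2L)^2$ for $n=2N$.

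Next, $E_{\rm id}$ is the minimum of $E(N_1,L)+E(N_2,L)$ over $N_1+N_2=n$. It remains to see that the minimum is attained with $|N_1-N_2|\le1$. Let $n$ be even and take a ground state with $N_1\ne N_2$. Adding its image under the swap gives a ground state whose components all have an even number of letters $\mathsf f$. Take absolute values, select a nonzero component, and pair up equal letters. The resulting ground state is not orthogonal to the product of the vectors $s$ over these pairs, and this product has $N_1=N_2$. For odd $n$ we do the same with any ground state, leaving one letter unpaired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfs}]
The sequence $E(2^kN,2^kL)/2^k$ converges to $Le(\rho)$, and its increments lie between $0$ and $4^{-k-1}\pi^2\rho/L$. This gives (a).

Let $\mu_\pm(N,L)=\pm(E(N\pm1,L)-E(N,L))$. By Proposition \ref{propdouble}, $\mu_+(2N,2L)\ge\mu_+(N,L)-\pi^2\rho/2L$. We iterate and use convexity in $N$ to get $e'(\rho+)\ge\mu_+(N,L)-\pi^2\rho/L$. In the same way $e'(\rho-)\le\mu_-(N,L)+\pi^2\rho/L$. This is the upper bound in (b). The lower bound follows from (a) and from
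\[
\Delta(\rho)\le L\bigl[e(\rho+\tfrac1L)+e(\rho-\tfrac1L)-2e(\rho)\bigr].
\]

For (c), let $L\to\infty$ through integers with $L\rho\notin\mathbb Z$, and put $n=\lfloor L\rho\rfloor$. By (a) and convexity, $D(n,L)+D(n+1,L)\ge\Delta(\rho)-O(1/L)$. By (b), $\Delta(\frac nL)+\Delta(\frac{n+1}L)\ge\Delta(\rho)-O(1/L)$. The left side tends to zero, since the jumps of $e'$ are locally summable.
\end{proof}

For $\lambda=0$ the unit of length is arbitrary, so $\Delta(\rho)$ vanishes at integers too. Then (a) and (b) give, for $\rho=N/L$,
\begin{equation}\label{free}
e(\rho+w)+e(\rho-w)-2e(\rho)\le3\pi^2\rho/L^2\qquad(\lambda=0,\ 0\le w\le1/L).
\end{equation}

\section{Low-lying Bethe states}\label{secBethe}

From now on we rescale the ring to length $2\pi$ and write
\[
H=-\sum_j\partial_j^2+2\kappa\sum_{i<j}\delta(x_i-x_j),\qquad \gamma=\frac{2\pi\kappa}N,\qquad \rho_m=\sum_je^{imx_j}.
\]
Let $\psi_0$ and $E_0$ be the ground state and its energy. If $\caE(N,k)$ denotes the ground state energy of $H+u(\rho_k+\rho_{-k})$, then
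\begin{equation}\label{scaling}
\caE(N,k)=\Bigl(\frac k{2\pi}\Bigr)^2E(N,k)\quad\text{with}\quad c=\frac{2\pi\kappa}k,\quad\lambda=\frac{4\pi^2u}{k^2}.
\end{equation}
We always assume that $N$ and $\gamma$ are larger than some absolute constant. The constants in $\lesssim$ and $O(\cdot)$ are absolute, and so are those denoted by $C$. For operators, $O(\cdot)$ refers to the operator norm.

The eigenstates of $H$ are labeled by quantum numbers $I_1<\dots<I_N$, as recalled in the appendix. The ground state has $I_j^0=j-\frac{N+1}2$. The integers $\nu_j=I_j-I^0_j$ are nondecreasing, and we define
\[
\ell=\nu_{\lceil N/2\rceil},\qquad n_+=\sum_j(\nu_j-\ell)_+,\qquad n_-=\sum_j(\ell-\nu_j)_+ .
\]
The momentum of the state is $\ell N+n_+-n_-$. We call $\ell^2+n_++n_-$ its {\it level}, and we let $P_t$ be the projection onto levels at most $t$. For levels up to $\sqrt N$, the states with given $(\ell,n_+,n_-)$ correspond to pairs of partitions of $n_+$ and $n_-$. The boost $U=\exp(i\sum x_j)$ raises all $I_j$, and hence $\ell$, by one.

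\begin{lemma}\label{lemspec}
There is $K=K(N,\kappa)$ with $0\le K-1\lesssim\gamma^{-1}+N^{-1}$ such that the operator $\caH=\frac KN(H-E_0)$ satisfies, on a state of level $t$,
\begin{itemize}
\item[(a)] $\caH\ge t/4$;
\item[(b)] $\caH=K\ell^2+n_++n_-+O(t^2/N)$ if $t\le\sqrt N$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the notation of the appendix and let $I$ vary continuously. Then $\partial p/\partial I=2\pi\caG^{-1}$. This matrix is symmetric and stochastic, because $\caG-2\pi$ is a graph Laplacian. Further, $\partial E/\partial I=2\eta$ with $\eta=2\pi\caG^{-1}p$, and $\eta_j=F(p_j)$, where
\[
Z'(y)F(y)=2\pi y+\sum_l\theta'(y-p_l)\eta_l .
\]
Let $d=\max|\eta_l-p_l|$. Since $|y\theta'(y)|\le1$, we have $Z'(y)|F(y)-y|\le N+d(Z'(y)-2\pi)$. This gives first $d\le N/2\pi$, and then $|F(y)-y|\le N/2\pi$ for all $y$. Now
\[
Z'(y)F'(y)=2\pi+\sum_l\theta''(y-p_l)(\eta_l-F(y)),\qquad|\theta''(y)|(|y|+\kappa)\lesssim1/\kappa.
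\]
So $F'$ and $Z'/2\pi$ are both $1+O(1/\gamma)$, and
\begin{equation}\label{eta}
\eta_k-\eta_j=(I_k-I_j)(1+O(1/\gamma)).
\end{equation}

Along the path $I^0+s\nu$, $0\le s\le1$, we have $\sum\eta_j=\sum I_j$ and
\[
\frac N2\frac{dE}{ds}=\sum_j\eta_j\sum_j\nu_j+\sum_{j<k}(\eta_k-\eta_j)(\nu_k-\nu_j).
\]
All terms are nonnegative. By \eqref{eta}, $E-E_0$ is at least half of
\[
\sum_j\bigl(I_j^2-(I^0_j)^2\bigr)=\sum_j\nu_j^2+\sum_jj(N-j)(\nu_{j+1}-\nu_j)\ge\frac N2(\ell^2+n_++n_-).
\]
Let $K=N/\omega$, where $\omega=2\eta_N=-2\eta_1$ is taken in the ground state. By \eqref{eta}, $\omega=(N-1)(1+O(1/\gamma))$. Also $\eta_N\le p_N\le I^0_N$, so $K>1$. This proves (a).

For (b) let first $\ell=0$. Along the path $|\dot p_j|\le t$ and $|(\dot\caG\eta)_j|\lesssim t$, so $\caG\eta=2\pi p$ gives $|\dot\eta_j|\lesssim t$. If $\nu_j>0$ then $j>N-t$, and $2\eta_j=\omega+O(t)$. If $\nu_j<0$ then $2\eta_j=-\omega+O(t)$. Hence $E-E_0=\omega(n_++n_-)+O(t^2)$. Applying $U^\ell$ adds $\ell^2N+2\ell(n_+-n_-)$ to the energy.
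\end{proof}

The next lemma says that a density wave of long wavelength acts at one Fermi point at a time.

\begin{lemma}\label{lemchiral}
Let $0<|m|\le t\le N^{1/20}$. Then
\[
P_t\rho_mP_t=\rho_m^\uparrow+\rho_m^\downarrow+O(t^8/N),\qquad\|\rho_m^\uparrow\|+\|\rho_m^\downarrow\|\lesssim t^3.
\]
Here $\rho_m^\uparrow$ raises $n_{\sgn m}$ by $|m|$, $\rho_m^\downarrow$ lowers $n_{-\sgn m}$ by $|m|$, and each preserves the other two of the labels $\ell,n_+,n_-$.
\end{lemma}

\begin{proof}
Take two states of level at most $t$ whose momenta differ by $m$, with quantum numbers $I,I'$ and roots $p,q$. They have the same $\ell$, so $\|q-p\|_1\le\|I'-I\|_1\le2t$. Let $d$ be the number of elements of $I$ that are not in $I'$. We claim that
\begin{equation}\label{ff}
|\langle\psi_q,\rho_m\psi_p\rangle|\le CN(Ct^2/N)^d.
\end{equation}
The sets $I$ and $I'$ can differ at no more than $4t+2$ places. So for given $I$ and $d$ there are at most $(Ct)^{2d}$ choices of $I'$. By Schur's test, the entries with $d\ge2$ form an operator of norm $O(t^8/N)$. The entries with $d=1$ move one quantum number by $m$ near one of the two Fermi points. They define $\rho^\uparrow_m$ and $\rho^\downarrow_m$.

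To prove \eqref{ff} we start from \eqref{slavnov}. Partial fractions and $v(q_a)=0$ give $(\mathsf{CM})_{ak}=\Omega_{ak}-i\theta'(y-p_k)$, where
\[
\Omega_{ak}=\frac{v_k-\bar v_k}{q_a-p_k}-\frac{v_k}{q_a-p_k+i\kappa}+\frac{\bar v_k}{q_a-p_k-i\kappa}.
\]
Let $y\to\infty$. Then $\theta'(y-p_k)\sim2\kappa/y^2$ and $v(y-i\kappa)-v(y+i\kappa)\sim-2i\kappa m/y^2$. Since \eqref{slavnov} does not depend on $y$, we find $\det\Omega=0$ and
\begin{equation}\label{border}
|\langle\psi_q,\rho_m\psi_p\rangle|=\frac{2\pi\,\Xi}{\sqrt{\det\caG_p\det\caG_q}}\;\biggl|\det\begin{pmatrix}\Omega&\mathbf 1\\ \mathbf 1^T&0\end{pmatrix}\biggr| .
\end{equation}
Coincidences $q_a=p_k$ occur only for isolated values of $\kappa$, and are covered by continuity.

We divide column $k$ by $|v_k|Z_p'(p_k)$ and check that the resulting prefactor is bounded. First, $\log(\Xi\prod|v_k|)$ is a sum of mixed second differences of $\log|y+i\kappa|$, so it is $O(\|q-p\|_1^2/\kappa^2)$. Second, the matrix $(\theta'(p_j-p_k))$ is positive semidefinite with trace $4\pi/\gamma$, so $\det\caG_p\ge\frac12\prod Z_p'(p_k)$, and likewise for $q$. Third, $\sum_k|Z'_q(q_k)-Z'_p(p_k)|\lesssim t/N$.

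Next we estimate the entries. We have $\log v_k=O(t/N)$, and $\varphi_k=\arg v_k$ satisfies $2\varphi_k=Z_q(p_k)-Z_p(p_k)$. Thus
\[
(q_a-p_k)Z_q'(\xi)=2\pi(I_a'-I_k)-2\varphi_k
\]
for some $\xi$ between $q_a$ and $p_k$. If $I'_a=I_k$, we call row $a$ and column $k$ matched. In this case $Z'_q(\xi)=Z'_p(p_k)+O(t/N^2)$, and the normalized entry has modulus at most $1+C/N$. All other normalized entries of $\Omega$ are $O(\frac1N+\frac{t}{N|I_a'-I_k|})$.

Multiply the last row and the last column by $N^{-1/2}$, and the $d$ unmatched rows by $\sqrt N/t$. The squared norm of a column is then at most $1+Cd/N$ if it is matched, $Cd/N$ if it is unmatched, and $C$ if it is the last one. Hadamard's inequality bounds the normalized determinant by $CN(t/\sqrt N)^d(Cd/N)^{d/2}$. Since $d\lesssim t$, this gives \eqref{ff}.
\end{proof}

\section{Phonons}\label{secphon}

We need to control perturbations at all energies. For $t\ge1$ and a quadratic form $X$, let
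\[
R_t=(\caH+t)^{-1},\qquad\|X\|_t=\sqrt t\,\|R_t^{1/2}XR_t^{1/2}\| .
\]
If $X$ is symmetric, $\|X\|_t\le b$ means that $\caH+t\pm\frac{\sqrt t}bX\ge0$. The Fourier modes of the current are $J_m=\frac12\sum_j\{-i\partial_j,e^{imx_j}\}$. They obey
\begin{equation}\label{algebra}
\begin{gathered}
[H,\rho_m]=2mJ_m,\qquad[J_m,\rho_n]=n\rho_{m+n},\qquad[J_m,J_n]=(n-m)J_{m+n},\\
U^*HU=H+2J_0+N,\qquad U^*J_mU=J_m+\rho_m .
\end{gathered}
\end{equation}
Hermitian combinations of the $\rho_m$ generate gauge transformations, and those of the $J_m$ generate diffeomorphisms of the ring. Both preserve $H^1$. Commutators with forms are understood as derivatives along these unitary groups. We write $\dot a=[\caH,a]$, so that $[a,R_t]=R_t\dot aR_t$.

\begin{lemma}\label{lemform}
Let $a,a'$ be among the operators $\rho_m$, $J_m/N$ with $0<|m|\le M$. For $1\le t\le N$,
\begin{itemize}
\item[(a)] $\|J_n/N\|_t+\|U^*\caH U-\caH\|_t\lesssim1$ for all $n$;
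\item[(b)] $\|\dot a\|_t\lesssim M^C$;
\item[(c)] $\|[a',\dot a]\|_t+\|U^*\dot aU-\dot a\|_t\lesssim M^Ct^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be $\cos mx$ or $\sin mx$, and let $J(f)$ be the corresponding current. The diamagnetic inequality gives $H+2sJ(f)+s^2N\ge E_0$. Taking $s=\pm\sqrt t$ proves (a), and also (b) for $a=\rho_m$.

Conjugating the form of $H$ by $e^{isJ(f)}$ is a change of variables. It multiplies the kinetic and contact terms by smooth weights and adds one-body terms of lower order. For $|s|\le M^{-C}$ the second derivative in $s$ is therefore bounded, as a form, by
\[
CM^C(H+N)\lesssim M^CN^3(1+\caH/N^2).
\]
The same holds for the mixed derivative along two such flows, which proves the bound on $[a',\dot a]$ for two currents. The conjugated form is still at least $E_0$. Taylor's formula with $s=\pm\sqrt t/(NM^C)$ then gives (b) for a current. By \eqref{algebra} and Jacobi's identity, the remaining forms in (c) are combinations of operators $\rho_n/N$ and $J_n/N^2$ with coefficients $O(M^C)$.
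\end{proof}

Let $\caF$ be the tensor product of $\ell^2(\mathbb Z)$ with the Fock space of operators $b_m$, $m\in\mathbb Z\setminus\{0\}$, where $[b_m,b_n^*]=|m|\delta_{mn}$. On $\caF$, $\ell$ denotes the coordinate in $\mathbb Z$, $U$ is the shift, and $n_\pm=\sum_{\pm m>0}b_m^*b_m$. Levels and the projections $P_t$ are defined as before. The counterpart of $b_m^*$ in the gas is
\begin{equation}\label{defa}
a_m^*=\frac1{2\sqrt K}\Bigl(\rho_m+\frac{\dot\rho_m}{|m|}\Bigr)=\frac{\rho_m}{2\sqrt K}+\sgn(m)\sqrt K\,\frac{J_m}N .
\end{equation}

We will use eleven scales,
\[
N_i=N^{\delta^i},\qquad i=1,\dots,11.
\]
The exponents $C$ in this paper do not depend on $\delta$. We fix $\delta>0$ so small that each power $N_{i+1}^C$ that occurs is less than $N_i^{1/1000}$, and $N_1^C\le N^{1/1000}$.

\begin{proposition}\label{propphon}
There is a unitary map $\iota$ from $P_{N_1}\caF$ onto the states of the gas of level at most $N_1$. It preserves $(\ell,n_+,n_-)$, intertwines the operators $U$, and satisfies
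\[
\|(a_m\iota-\iota b_m)P_{N_2}\|+\|(a^*_m\iota-\iota b^*_m)P_{N_2}\|\lesssim N^{-1/50}\qquad(0<|m|\le N_2).
\]
\end{proposition}

\begin{proof}
We write $\approx$ for equality up to $O(N_1^CN^{-1/40})$. Let $t=N^{1/20}$ and $|m|\le N_1$. By Lemmas \ref{lemspec} and \ref{lemchiral}, $P_ta_m^*P_t\approx\beta_m^*$, where $\beta_m^*=\rho^\uparrow_m/\sqrt K$. If $a$ is $a_m$ or $a_m^*$, the operator $X=(1-P_t)aP_{3N_1}$ satisfies
\[
X=\caH^{-1}(1-P_t)\dot aP_{3N_1}+\caH^{-1}X\caH .
\]
The first term is $O(N_1^Ct^{-1/2})$ by Lemma \ref{lemform}(b), and the second has norm less than $\|X\|/2$. Hence $a_m\approx\beta_m$ and $a_m^*\approx\beta_m^*$ on levels up to $3N_1$, where these operators are $O(N_1^C)$. By \eqref{algebra}, $[a_m,a_n^*]-|m|\delta_{mn}$ is a combination of $J_{n-m}/N^2$ and, for $n\ne m$, of $\rho_{n-m}/N$. So $[\beta_m,\beta_n^*]\approx|m|\delta_{mn}$ on levels up to $N_1$.

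We define $\iota$ for $\ell=0$. It maps the vacuum to $\psi_0$, and on level $n\ge1$ it is given recursively by $\iota=\frac1n\sum_k\beta_k^*\iota b_k$. Let $D_m=\beta_m\iota-\iota b_m$. On level $n$ we then have
\[
D_m\approx\frac1n\sum_k\beta_k^*D_mb_k,\qquad \iota^*\iota-1=\frac1n\sum_kb_k^*(\iota^*\iota-1)b_k+\frac1n\sum_kb_k^*\iota^*D_k .
\]
Suppose that on all lower levels $D_m$ is small and $\iota$ is nearly isometric. The dimensions agree, so $\iota$ is nearly unitary there, and $\sum_k\beta_k^*\beta_k\le n$ on level $n-|m|$. By the Cauchy--Schwarz inequality, the first sum in each formula has norm at most the largest norm of $D_m$, respectively of $\iota^*\iota-1$, on the lower levels. The errors therefore add up, and $D_m\approx0$, $\iota^*\iota\approx1$ up to level $N_1$. We replace $\iota$ by the unitary factor in its polar decomposition. The relation for $a_m^*$ follows by taking adjoints. Finally we extend $\iota$ to all $\ell$ by means of $U$. This is allowed because $U^*a_m^*U-a_m^*=\pm\sqrt K\rho_m/N$.
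\end{proof}

From now on we identify the low levels of the gas with those of $\caF$ through $\iota$.

\section{Vertex operators}\label{secvertex}

For $M\ge1$, $\sigma=\pm1$ and $j\in\mathbb Z$, define on $\caF$
\[
i\phi_M(x)=\sqrt K\sum_{0<|m|\le M}\frac{e^{-imx}}m(b_m^*+b_{-m}),\qquad w_j^\sigma=\int_0^{2\pi}\frac{dx}{2\pi}\,e^{ijx}\bigl(Ue^{i\phi_M(x)}\bigr)^\sigma .
\]
These operators and their adjoints all commute. For $0<|m|\le M$,
\begin{equation}\label{cov}
[b_m^*,w_j^\sigma]=\sigma\sgn(m)\sqrt K\,w^\sigma_{j+m},\qquad[b_m,w_j^\sigma]=\sigma\sgn(m)\sqrt K\,w^\sigma_{j-m}.
\end{equation}
The normal ordered version of $w^+_j$ is $v_j^M=z_Mw_j^+$, where $z_M=\exp(K\sum_{m\le M}1/m)$ is of order $M^K$. The operator $P_tv_j^MP_t$ is the same for all $M\ge t$, and we then omit $M$.

In the gas we put
\[
V_j^\sigma=\rho_{\sigma N+j},\qquad V_j=V_j^+,\qquad W_j=V_j+V_j^*,
\]
and we introduce the two numbers
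\[
A=\langle U\psi_0,V_0\psi_0\rangle,\qquad B=\max_{|j|\le N_3}\,\sup_{t\ge1}\|V_j\|_t .
\]
$A$ is real by reflection symmetry. The next proposition identifies the lattice with a vertex operator at low energy. It also shows that the second-order effect of the high energies is a constant.

\begin{proposition}\label{propvertex}\hfill
\begin{itemize}
\item[(a)] $P_{N_6}V_jP_{N_6}=A\,P_{N_6}v_jP_{N_6}+O(BN_5^{-1/3})$ for $|j|\le N_6$.
\item[(b)] $P_{N_{10}}W_jR_{N_7}W_jP_{N_{10}}=\chi P_{N_{10}}+O(B^2N_9^{-1/3})$ for $|j|\le3$, with a number $\chi$ that does not depend on $j$.
\end{itemize}
\end{proposition}

We derive it from two lemmas about $\caF$. Let $r\in\{1,2\}$, fix signs $\sigma_1,\dots,\sigma_r$, and write $w_\bj=w^{\sigma_1}_{j_1}\cdots w^{\sigma_r}_{j_r}$. Let $\Lambda=M^{1/\delta}$. Consider operators $X_\bj$ on $P_\Lambda\caF$, indexed by $|\bj|_\infty\le\Lambda$, that change $\ell$ by $\sum\sigma_a$ and change $n_+-n_-$ by $m_0+\sum j_a$, for some fixed $m_0$. We call the family {\it $\epsilon$-covariant} if it obeys the same commutation relations as $(w_\bj)$ with $U$ and with $b_m,b_m^*$, $|m|\le M$, up to errors $Y$ with $\|P_{\Lambda/2}YP_{\Lambda/2}\|\le\epsilon$. This is required for $|\bj|_\infty\le\Lambda/2$.

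\begin{lemma}\label{lemrigid}
Let $(X_\bj)$ be $\epsilon$-covariant with $\|X_\bj\|\le b$. There are numbers $y_\bi=O(b+\Lambda^C\epsilon)$, which vanish unless $\sum i_a=-m_0$, such that
\[
\Bigl\|P_M\Bigl(X_\bj-\sum_\bi y_\bi w_{\bj-\bi}\Bigr)P_M\Bigr\|\lesssim\Lambda^C\epsilon+b/\Lambda\qquad(|\bj|_\infty\le M).
\]
\end{lemma}

\begin{lemma}\label{lemsupp}
Let $1\le t\le M$, $|y_i|\le1$, and $|j|\le3$. Then
\begin{itemize}
\item[(a)] $\|P_tw_i^\sigma P_t\|\lesssim t/M$ for all $i$;
\item[(b)] $\sum_iy_iP_tw^\sigma_{j-i}w^\sigma_{j+i}P_t=O(t^CM^{-1/2})$;
\item[(c)] $\sum_iy_iP_tw^\sigma_{j-i}w^{-\sigma}_{i-j}P_t=yP_t+O(t^CM^{-1/2})$, where $y$ does not depend on $j$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propvertex}]
By \eqref{algebra} and \eqref{defa},
\[
[a_m^*,V_j^\sigma]=(\sigma+j/N)\sgn(m)\sqrt K\,V^\sigma_{j+m},
\]
and similarly for $a_m$. Also $[U,V_j^\sigma]=0$. Up to the term $j/N$, these are the relations \eqref{cov}. We must see that they survive the projection to low levels.

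Let $R=R_t$ and $S=tR_t$, with $t\le N$. Consider $X=SYRY'S$, where each of $Y,Y'$ is some $V_j^\sigma$ or some $\dot a$. Then $\|X\|\le\|Y\|_t\|Y'\|_t$. Commute $X$ with $a_m$, $a_m^*$ or $U$. By Lemma \ref{lemform}, each term in which the commutator falls on a resolvent or on $\dot a$ gains a factor $M^Ct^{-1/2}$. The other terms are those prescribed by \eqref{cov}. By Proposition \ref{propphon}, replacing $a_m$ by $b_m$ costs $N^{-1/50}\|X\|$. So Lemma \ref{lemrigid} applies whenever $t\ge\Lambda^{1/\delta}$. Conservation of momentum gives the required changes of $\ell$ and of $n_+-n_-$.

For (b) we take $X=SV^{\sigma_1}_{j_1}RV^{\sigma_2}_{j_2}S$ and $(t,\Lambda,M)=(N_7,N_8,N_9)$. Then $b=B^2$ and $\epsilon\lesssim B^2N_8^CN_7^{-1/2}$. We apply Lemma \ref{lemrigid}, and then Lemma \ref{lemsupp}(b),(c) at level $N_{10}$. On these levels $S=1+O(N_{10}/N_7)$, and (b) follows.

For (a) let $t=N_2$, and let $a$ be $\rho_m$ or $J_m/N$ with $0<|m|\le N_6$. Then
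\begin{equation}\label{cross}
[a,SV_jS]=S[a,V_j]S+S\dot aRV_jS+SV_jR\dot aS .
\end{equation}
We apply Lemma \ref{lemrigid} to each of the last two families, with $(\Lambda,M)=(N_3,N_4)$ and $b\lesssim N_6^CB$. The sum over $\bi$ has a single term. By Lemma \ref{lemsupp}(a), both families are $O(BN_4^{-1/2})$ between projections $P_{N_5}$, for $|j|\le N_5$. Moreover
\[
\|SV_jS\|\le B\sqrt{N_2},\qquad \|P_{N_5}(SV_jS-V_j)P_{N_5}\|\lesssim BN_5^C/N_2 .
\]
Hence \eqref{cross} shows that the operators $P_{N_5}V_jP_{N_5}$ are $O(BN_4^{-1/2})$-covariant, with $(\Lambda,M)=(N_5,N_6)$. Their norms are $O(B\sqrt{N_5})$. Lemma \ref{lemrigid} gives $V_j=yv_j+O(BN_5^{-1/2})$ between projections $P_{N_6}$, for some number $y$. The matrix element between $\psi_0$ and $U\psi_0$ shows that $y=A+O(BN_5^{-1/2})$. Since $\|P_{N_6}v_jP_{N_6}\|\lesssim N_6^C$, we get (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemrigid}]
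We compress to the subspace where the modes $|m|>M$ are empty, and we extend $X_\bj$ by zero to all levels and all $\bj$. Let
\[
Y_\bi=\sum_\bj w_{\bj-\bi}^*X_\bj,\qquad\text{so that}\qquad X_\bj=\sum_\bi w_{\bj-\bi}Y_\bi ,
\]
by unitarity of $Ue^{i\phi_M(x)}$. Let $\psi$ be a unit vector of level at most $s$, where $s\ge M$. Integrating by parts in $x$, and commuting the level operator through $e^{i\phi_M}$, we find that
\begin{equation}\label{tails}
(1+|\bj|)^k\|(1+\ell^2+n_++n_-)^kw_\bj\psi\|\le C_ks^{Ck}\qquad\text{for all }k,
\end{equation}
and the same holds for $w^*_\bj$. So $w_\bj\psi$ is negligible, to any power of $s$, beyond levels and indices $s^{2C}$.

Let $s=\Lambda^{\sqrt\delta}$, so that $M^C\ll s$ and $s^C\ll\Lambda$, and let $|\bi|_\infty\le s$. We write $\approx$ for equality up to $O(\Lambda^C\epsilon+\Lambda^{-k}b)$, where $k$ may be any fixed number. In the commutator of $b_m$ or $b_m^*$ with $Y_\bi$, the contributions of $w^*$ and of $X$ cancel after a shift of $\bj$. So, by \eqref{tails}, the commutators of $Y_\bi$ with $b_m$, $b_m^*$ and $U$ are $\approx0$ between projections $P_{2s}$.

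Let $y_\bi$ be the vacuum expectation of $Y_\bi$. It vanishes unless $\sum i_a=-m_0$. We claim that $P_s(Y_\bi-y_\bi)P_s\approx0$. Since $Y_\bi$ preserves $\ell$ and nearly commutes with $U$, we may take $\ell=0$. Let $Y^{n',n}$ be the block of $Y_\bi-y_\bi$ from level $n$ to level $n'$. For $n\ge\max(n',1)$,
\[
Y^{n',n}=\frac1n\sum_mY^{n',n}b_m^*b_m\approx\frac1n\sum_mb_m^*Y^{n'-|m|,n-|m|}b_m .
\]
The right side has norm at most $\sqrt{n'/n}\,\max_m\|Y^{n'-|m|,n-|m|}\|$. For $n'>n$ we take adjoints. Since $Y^{0,0}=0$, the claim follows by induction. We insert it in the formula for $X_\bj$ and use \eqref{tails} for vectors of level at most $M$. This gives the stated approximation, with $y_\bi=0$ for $|\bi|_\infty>s$.

It remains to bound $y_\bi$. Let $Q=\int\phi_M'(x)^2\frac{dx}{2\pi}$, and note that
\begin{equation}\label{parseval}
\sum_j(1+j^2)(w_j^\sigma)^*w_j^\sigma=1+Q.
\end{equation}
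Let $\psi$ be a Gaussian wave packet of width $1/M$ in the commuting variables $b_m^*+b_{-m}$, with $\ell=0$. Then $\|Q\psi\|\lesssim1$, so $\sum_\bj\|w_\bj\psi\|\lesssim1$ by \eqref{parseval}. The $k$-th moment of the level in $\psi$ is at most $C_kM^{Ck}$. Hence $y_\bi\approx\langle\psi,Y_\bi\psi\rangle=O(b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemsupp}]
The modes $|m|>t$ are empty in the range of $P_t$. Therefore
\[
P_te^{i\sum\sigma_a\phi_M(x_a)}P_t=\exp\Bigl\{-K\sum_{t<m\le M}\frac1m\Bigl|\sum_a\sigma_ae^{imx_a}\Bigr|^2\Bigr\}\,P_te^{i\sum\sigma_a\phi_t(x_a)}P_t .
\]
Recall that $K\ge1$. For one point the scalar factor is $O(t/M)$, which is (a). For two points with equal signs it is $O(t^2/M^2)$, because the sums $\sum_{t<m\le M}\cos(mx)/m$ are bounded below uniformly.

For two points with opposite signs at distance $d$, the factor is $O(t^C\min(1,(Md)^{-2}))$. The operator that multiplies it is $P_t+O(t^Cd)$, and the phase $e^{ij(x_1-x_2)}$ is $1+O(d)$. So each term of the sum in (c) is a $j$-independent multiple of $P_t$, up to $O(t^CM^{-2}\log 2M)$.

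We use these bounds for $|i|\le M^{4/3}$. By \eqref{parseval} and the Cauchy--Schwarz inequality, the other terms contribute at most $CM^{-8/3}\|P_t(1+Q)P_t\|\lesssim M^{-2/3}$.
\end{proof}

\section{Response bounds}\label{secresp}

The errors in Proposition \ref{propvertex} are proportional to $B$. We now show that $B$ grows slowly with $N$.

\begin{proposition}\label{propB}
For every $\varepsilon>0$ there are $\gamma_\varepsilon$ and $C_\varepsilon$ such that
\[
\sup_{t\ge1}\|\rho_k\|_t\le C_\varepsilon N^\varepsilon\qquad\text{whenever}\quad\gamma\ge\gamma_\varepsilon,\quad\Bigl|\frac kN-1\Bigr|\le\frac18+\frac1{\sqrt N}.
\]
\end{proposition}

We need the following bounds for its proof.

\begin{lemma}\label{lemv}\hfill
\begin{itemize}
\item[(a)] $\|P_tv_0P_t\|^2\ge(t-1)/2$.
\item[(b)] $\|P_tv_j^MP_t\|\lesssim M^{K-1}\sqrt{t\log2t}$ for all $j$, $M$, and $t\ge1$.
\item[(c)] Let $\Pi_t$ be the spectral projection of $\caH$ on $[0,t]$. If $\|\Pi_tX\Pi_t\|\le b\sqrt t$ for all $t\ge1$ and $\|X\|\le bT$ with $T\ge1$, then $\sup_t\|X\|_t\lesssim b\log2T$.
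\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propB}]
We use induction on $N$. Since $\|\rho_k\|\le N$, the choice of $C_\varepsilon\ge1$ takes care of all $N$ below any given threshold. So we may assume that $N$ is large and that $K-1\le\varepsilon/4$.

We compare with a smaller ring, which has $k'=\lfloor k/N_7\rfloor$ wells, $n=\lfloor Nk'/k\rfloor$ particles, and the same $c$. Its value of $\gamma$ is at least ours, and $k'/n=k/N+O(1/n)$. The induction hypothesis applies to it, with the bound $b=C_\varepsilon n^\varepsilon$. By \eqref{scaling}, the lattice lowers its energy per unit length by at most $C(n^{-2}+b^2\lambda^2)$.

Let $\Gamma(\rho)=e(\rho)|_{\lambda=0}-e(\rho)$, which is nonnegative. Put $\rho=n/k'$ and $w=N/k-\rho\in[0,1/k']$. Convexity of $e$ and \eqref{free} give $\Gamma(\rho+w)+\Gamma(\rho-w)\le2\Gamma(\rho)+Cn^{-2}$. With Theorem \ref{thmfs}(a) we obtain $\Gamma(N/k)\lesssim n^{-2}+b^2\lambda^2$. We apply Theorem \ref{thmfs}(a) once more, now on the large ring, and find
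\[
\caH+s(\rho_k+\rho_{-k})\ge-C(N_7^2+b^2s^2)\qquad\text{for all real }s.
\]
A translation turns $\rho_k+\rho_{-k}$ into $i(\rho_k-\rho_{-k})$. Hence, with $\tau=N_7^2$,
\begin{equation}\label{hight}
\|\rho_k\|_t\lesssim b\qquad(t\ge\tau).
\end{equation}

For $t\le\tau$ we have $\|\rho_k\|_t\le\sqrt\tau\|\rho_k\|_\tau$. All this holds for every admissible $k$, so $B\lesssim bN_7$, and the error in Proposition \ref{propvertex}(a) is $O(b)$. From \eqref{hight} at $t=\tau$ and Lemma \ref{lemv}(a) we get $|A|\lesssim b$.

Now let $t\le\tau$. By conservation of momentum, $P_{4t}\rho_kP_{4t}$ vanishes unless $|k-N|\le8t$. In that case Proposition \ref{propvertex}(a) and Lemma \ref{lemv}(b) bound it by $Cb\tau^{K-1}\sqrt{t\log N}$. Since $\Pi_t\le P_{4t}$, Lemma \ref{lemv}(c) and \eqref{hight} give
\[
\sup_t\|\rho_k\|_t\lesssim b\,\tau^{K-1}(\log N)^2\lesssim C_\varepsilon N^\varepsilon\,N_7^{-\varepsilon/2}(\log N)^2 .
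\]
This closes the induction once $N$ exceeds a threshold that depends only on $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemv}]
(a) Apply $v_0$ to the vacuum. The component with $n_+=n_-=n$ has norm equal to the coefficient of $z^n$ in $(1-z)^{-K}$. This coefficient is at least one.

(b) First let $K=1$. By the boson--fermion correspondence (see the appendix), $v_j^M$ acts on the modes up to $M$ as a compression of $\int f\,\Psi_+^*\Psi_-\frac{dx}{2\pi}$, with $f=e^{ijx}$. We allow any bounded $f$. Between projections $P_t$ only fermion modes $|p|\le t$ matter. The operator is a sum of four terms of the form $\sum_p\alpha(f_p)\alpha_p$, or adjoints of such terms. Here $\alpha_p$ annihilates a particle or a hole, and $\alpha(f_p)$ is a smeared fermion operator of norm at most $\|f\|_\infty$. For a unit vector $\psi$ of level at most $t$,
\[
\sum_{|p|\le t}\|\alpha_p\psi\|\le\Bigl(\sum_{|p|\le t}\frac1{|p|}\Bigr)^{1/2}\Bigl(\sum_p|p|\,\|\alpha_p\psi\|^2\Bigr)^{1/2}\lesssim\sqrt{t\log2t}.
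\]
For $K>1$ we realize $b_m$ as $(b_m'+\sqrt{K-1}\,b_m'')/\sqrt K$ with two independent families. This embeds $\caF$ in a tensor product and preserves levels. In a representation where the second field is diagonal, $v^M_j$ is the operator just considered, with a function $f$ of modulus $z_M^{(K-1)/K}\lesssim M^{K-1}$.

(c) This is trivial for $t\ge T^2$. Otherwise cut the spectrum at the points $t_i=2^it$, stopping at the first one above $T^2$. For $i\le i'$, the blocks $(i,i')$ and $(i',i)$ of $R_t^{1/2}XR_t^{1/2}$ have norm $O(bt_i^{-1/2})$. We sum over the blocks.
\end{proof}

\section{The Mott gap}\label{secgap}

We now determine how the energy of a ring depends on the mismatch between the number of wells and the number of particles.

\begin{proposition}\label{propcusp}
Let $0<\varepsilon\le\delta^{11}/4$ and $G\ge1$. There are $N_*,\gamma_*$ such that
\[
\caE(N,N+j)-\caE(N,N)=|j|\,u|A|+O(N)\qquad(|j|\le3)
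\]
whenever $N\ge N_*$, $\gamma\ge\gamma_*$, $0\le u\le N^{1+2\varepsilon}$, and $u|A|\le GN$. The constant in $O(N)$ does not depend on $G$ or $\varepsilon$.
\end{proposition}

The proof removes high levels step by step, in the spirit of the truncated conformal space method \cite{YZ}. The intermediate systems are sine-Gordon models with a cutoff $M$. These are defined on $\caF$ by $\caH=K\ell^2+n_++n_-$ and $V_j=v_j^M$. They have $A=1$, and Lemma \ref{lemv} gives
\begin{equation}\label{BSG}
B\lesssim M^{K-1}(\log M)^2 .
\end{equation}
By a {\it system of size $N$} we mean either the gas with $N$ particles or a sine-Gordon model with $N\le M\le N^2$. Proposition \ref{propvertex} holds for both. For the sine-Gordon model, part (a) is an identity, and the proof of (b) applies with $a_m=b_m$, $\dot b_m=-|m|b_m$, and $U^*\caH U-\caH=K(2\ell+1)$. For any system let
\[
f_j(s)=\inf{\rm spec}(\caH+sW_j)-\inf{\rm spec}(\caH+sW_0).
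\]
This is an even function of $s$.

\begin{lemma}\label{lemcomp}
Consider two systems of size $N$ with the same $K$. Suppose that $sA=s'A'$ and that $|s|B,|s'|B'\le N_{11}$. Then $f_j(s)-f'_j(s')=O(1/N_{11})$ for $|j|\le3$, where primes refer to the second system.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propcusp}]
The left side equals $\frac NKf_j(s)$ with $s=Ku/N$. Let $g=s|A|$; we allow all $g\le3G$. We may assume $K-1\le\delta^{11}/4$. By Proposition \ref{propB}, $sB\le N_{11}$ for large $N$.

Choose a large integer $M_0$, depending on $G$, and let $M_{i+1}=\min(M_i^2,N)$. We apply Lemma \ref{lemcomp} to the gas and the sine-Gordon model with cutoff $N$, and then to each pair of cutoffs $M_{i+1},M_i$. Its hypothesis holds by \eqref{BSG}. The errors $O(M_i^{-\delta^{11}})$ have a bounded sum. For the fixed cutoff $M_0$, the ground state energy is continuous in $K$, uniformly for $g\le3G$. So, if $N_*$ and $\gamma_*$ are large,
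\begin{equation}\label{univ}
f_j(s)=F_j(g)+O(1),
\end{equation}
where $F_j$ belongs to the sine-Gordon model with $K=1$ and cutoff $M_0$. It depends neither on $N$ nor on $\gamma$.

We identify $F_j$ by letting $\gamma\to\infty$ at a fixed large $N$. The gas then becomes a gas of free fermions, with $|A|=1$, and Theorem \ref{thmfs} remains true in the limit. Its chemical potential $e'(\rho)$ is the band function of $-\partial^2+2\lambda\cos2\pi x$ at quasi-momentum $\pi\rho$. By degenerate perturbation theory this equals $\pi^2+\sgn(\rho-1)\lambda+O(|\rho-1|+\lambda^2)$ near $\rho=1$. Therefore
\[
e(\rho)=\tfrac13\pi^2\rho^3-\Gamma_\lambda+|\rho-1|\lambda+O(|\rho-1|^2+|\rho-1|\lambda^2),
\]
where $\Gamma_\lambda$ is convex in $\lambda$ and $o(\lambda)$. We insert $\rho=N/k$ and $\lambda=4\pi^2u/k^2=O(G/N)$, with $k=N+j$. The slope of $\Gamma_\lambda$ tends to zero with $\lambda$, so $k^3\Gamma_\lambda$ varies with $j$ by $o(N)$. Theorem \ref{thmfs}(a) and \eqref{scaling} now give $\caE(N,N+j)-\caE(N,N)=|j|u+O(N)$. Comparing with \eqref{univ}, we get $F_j(g)=|j|g+O(1)$ for $g\le2G$. This proves the proposition.
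\end{proof}

\begin{proof}[Proof of Lemma \ref{lemcomp}]
Let $b=N_{11}$, $P=P_{N_6}$, $Q=1-P$, $R=R_{N_7}$, and $W=sW_j$. Then $\|W\|_t\le2b$ for all $t$. The ground state energy $E$ of $\caH+W$ lies in $[-4b^2,0]$. Since $\caH\ge N_6/4$ on the range of $Q$,
\[
Q(\caH+W-E)Q=\caH^{1/2}\bigl(Q+O(bN_6^{-1/2})\bigr)\caH^{1/2},\qquad\|\caH^{-1/2}QWP\|\lesssim b .
\]
By the Feshbach--Schur formula, $E$ is the lowest eigenvalue of
\[
h=P(\caH+W)P-PWQRQWP,
\]
up to an error $O(b^3N_6^{-1/2}+b^2N_7/N_6)$. Define $h'$ in the same way for the second system. By Lemma \ref{lemspec}(b) and Proposition \ref{propvertex}(a), the operators $P\caH P$ and $PWP$ of the two systems agree up to $O(bN_5^{-1/3})$. Hence $\|h-h'\|\lesssim b^2$, and
\[
h-h'=-P(WRW-W'R'W')P+O(N_5^{-1/4}).
\]
By Proposition \ref{propvertex}(b), the compression of $h-h'$ to levels at most $N_{10}$ is a $j$-independent constant, up to $O(b^2N_9^{-1/3})$.

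Finally, $h\ge\frac12\caH-Cb^2$, and similarly for $h'$. So the lowest eigenvectors of $h$ and $h'$ have weight $O(b^2/N_{10})$ above level $N_{10}$. Using each as a trial state for the other operator, we find that $E-E'$ is the same constant up to $O(b^3N_{10}^{-1/2})$. All errors are $O(1/N_{11})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpin}, (b)]
Let $\varepsilon\le\delta^{11}/4$, and let $G$ be large. We take $N>N_*$, $c\ge2\gamma_*$, $\kappa=cN/2\pi$, and $u=\lambda N^2/4\pi^2$. Let $A_-,A_0,A_+$ be the values of $|A|$ for $N-1$, $N$, $N+1$ particles at this $\kappa$, and let $\alpha_N$ be the largest of the three. Assume that
\begin{equation}\label{range}
\lambda N\alpha_N\le G,\qquad\lambda N\le N^{2\varepsilon}.
\end{equation}
Consider $d(j)=\caE(N+1,N+j)+\caE(N-1,N+j)-2\caE(N,N+j)$ for $|j|\le2$. By Proposition \ref{propcusp},
\[
d(j)={\rm const}+u\bigl(|j-1|A_++|j+1|A_--2|j|A_0\bigr)+O(N).
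\]
On the other hand, Theorem \ref{thmfs}(b),(c) and \eqref{scaling} give
\[
d(0)=\frac{N^2\Delta}{4\pi^2}+O(N),\qquad d(j)=O(N)\quad(j\ne0).
\]
The differences $d(1)-d(-1)$ and $d(2)-d(1)$ show that $uA_\pm=uA_0+O(N)$. The combination $d(0)-\frac12(d(1)+d(-1))$ equals $2uA_0+O(N)$. We conclude that
\begin{equation}\label{gapformula}
\Delta=2\lambda\alpha_N+O(1/N)\qquad\text{whenever \eqref{range} holds,}
\end{equation}
with a constant that does not depend on $G$.

The left side of \eqref{gapformula} does not depend on $N$, and this determines the growth of $\alpha_N$. Fix an integer $n>N_*$ with $n^\varepsilon\ge2G$. For large $c$ we have $\frac12\le\alpha_n\le2$. Let $N=2^in$, and suppose that $\alpha_N\ge\frac12N^{-\varepsilon}$. The choice $\lambda=G/(2N\max(\alpha_N,\alpha_{2N}))$ satisfies \eqref{range} for both $N$ and $2N$. Thus
\[
|\alpha_{2N}-\alpha_N|\le\frac CG\max(\alpha_N,\alpha_{2N}).
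\]
We fix $G$ so large that this implies $2^{-\varepsilon}\le\alpha_{2N}/\alpha_N\le2^\varepsilon$. By induction, this ratio bound and $\frac12N^{-\varepsilon}\le\alpha_N\le2N^\varepsilon$ hold for all $N=2^in$.

Now let $0<\lambda\le G/2n$. There is $N=2^in$ with $G/4<\lambda N\alpha_N\le G$. Then $\lambda N\le2GN^\varepsilon$, so \eqref{range} holds and $N\le(2G/\lambda)^2$. For large $G$, \eqref{gapformula} gives $\lambda\alpha_N\le\Delta\le3\lambda\alpha_N$. Hence $\lambda^{1+3\varepsilon}\le\Delta\le\lambda^{1-3\varepsilon}$ for small $\lambda$, uniformly in large $c$. Since $\varepsilon$ is arbitrarily small, (b) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpin}, (a)]
Small $\lambda$ is covered by (b). For $c=\infty$, $\Delta$ is the first spectral gap of the Mathieu operator. It is continuous in $\lambda$ and positive for all $\lambda>0$ \cite{Ince}. On a compact interval of positive $\lambda$, Theorem \ref{thmfs}(b) therefore gives an $L$ with $D(L,L)>2\pi^2/L$ at $c=\infty$. On this fixed ring the energies converge as $c\to\infty$, uniformly on the interval. So the inequality persists for large $c$, and $\Delta>0$.

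For large $\lambda$ we use $N=L=1$ and $c\ge20$. It is enough to show that $D(1,1)>30$. Let $\varphi$ be the normalized one-particle ground state. By the harmonic approximation, its energy is $-2\lambda+O(\sqrt\lambda)$, and the gap above it is of order $\sqrt\lambda$. Suppose that $D(1,1)\le30$, and let $\psi^\perp$ be the component of the two-particle ground state orthogonal to $\varphi\otimes\varphi$. Then $\|\psi^\perp\|^2\lesssim\lambda^{-1/2}$ and $\|\nabla\psi^\perp\|\lesssim1$. So the trace of $\psi^\perp$ on the diagonal tends to zero in $L^2$ as $\lambda\to\infty$. Since $\int\varphi^4\ge1$, the interaction energy is at least $40-o(1)$, which is a contradiction.
\end{proof}

\appendix
\section{Bethe ansatz and boson--fermion correspondence}

We collect here the exact results that were used above.

Let $\theta(y)=2\arctan(y/\kappa)$ and $Z_p(y)=2\pi y+\sum_l\theta(y-p_l)$. For real $I_1<\dots<I_N$, the equations $Z_p(p_j)=2\pi I_j$ have a unique real solution $p$, which depends smoothly on $I$ and analytically on $\kappa$ \cite{YY}. For $I_j\in\mathbb Z+\frac{N+1}2$ the solution defines a normalized eigenfunction $\psi_p$ of $H$, with energy $\sum p_j^2$ and momentum $\sum p_j=\sum I_j$ \cite{LL}. These functions form an orthonormal basis \cite{Dor}. The Gaudin matrix is
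\[
(\caG_p)_{jk}=Z_p'(p_j)\delta_{jk}-\theta'(p_j-p_k).
\]

Let $p,q$ be the roots of two eigenstates, with $m=\sum(q_j-p_j)\neq0$. Define $v$, its residues $r_j$, and the numbers $v_j$ by
\[
v(z)=\prod_j\frac{q_j-z}{p_j-z}=1+\sum_j\frac{r_j}{p_j-z},\qquad v_j=v(p_j-i\kappa).
\]
For an arbitrary real $y$, put
\begin{gather*}
\mathsf C_{aj}=\frac1{q_a-p_j},\qquad\Xi=\prod_{j,k}\Bigl|\frac{p_j-p_k+i\kappa}{q_j-q_k+i\kappa}\Bigr|^{1/2},\\
\mathsf M_{jk}=(v_j-\bar v_j)\delta_{jk}+ir_j\bigl(\theta'(p_j-p_k)-\theta'(y-p_k)\bigr).
\end{gather*}
Slavnov's formula for the density form factor \cite{Sla}, together with the Gaudin--Korepin formula for the norm \cite{Kor}, states that
\begin{equation}\label{slavnov}
|\langle\psi_q,\rho_m\psi_p\rangle|=\frac{2\pi|m|\,\Xi}{\sqrt{\det\caG_p\det\caG_q}}\;\frac{|\det\mathsf C\,\det\mathsf M|}{|v(y-i\kappa)-v(y+i\kappa)|}.
\end{equation}
See equations (2.8)--(2.14) of \cite{DP}. We have only collected the products of differences of roots into the Cauchy determinant $\det\mathsf C$.

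Finally, consider two chiral fermion fields $\Psi_\pm$ on the circle, with modes $p\in\mathbb Z+\frac12$. The boson--fermion correspondence \cite[\S5.1--5.2]{Kac} identifies their sector of total charge zero with $\caF$. The two charges are $\pm\ell$, and the level is the sum of $|p|$ over all particles and holes. The field $\Psi_+^*(x)\Psi_-(x)$ is the normal ordered exponential $\lim_Mz_MUe^{i\phi_M(x)}$ with $K=1$, up to a sign depending on $\ell$.

\end{document}
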